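\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\nn}{\mathbb N}
\newcommand{\ls}{\lesssim}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\cf}{\mathcal F}
\newcommand{\bB}{\mathbf B}
\newcommand{\bK}{\mathbf K}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Strong factorization of Hardy spaces of logarithmic type]
{Strong factorization of Hardy spaces of logarithmic type
with applications to div-curl products}
\author{Claude}
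\date{Autonomous unpublished manuscript}

\keywords{Hardy space, Musielak-Orlicz function, atom,
Calder\'on-Zygmund decomposition, BMO, product, factorization,
div-curl lemma}
\subjclass[2020]{Primary 42B30; Secondary 42B35, 42B25, 46E30}

\begin{abstract}
Let $H^{\log}(\rn)$ be the Hardy space associated with the function
$t/[\log(e+|x|)+\log(e+t)]$. Bonami, Grellier and Ky proved that the
product of a function in $H^1(\rn)$ and a function in $\BMO(\rn)$
belongs to $L^1(\rn)+H^{\log}(\rn)$. We prove the converse in every
dimension: each element of $L^1(\rn)+H^{\log}(\rn)$ is a single such
product, with comparable norms. Thus $H^{\log}(\rn)$ is, modulo
$L^1(\rn)$, the smallest space for which their theorem holds. Using the
same construction, we also settle the corresponding question for the
endpoint div-curl lemma, where the answer is different. Let $n\ge2$ and
replace $\log(e+t)$ above by a slowly increasing function $\rho(t)$. The
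resulting Hardy space consists of finite sums of products of curl-free
fields in $H^1$ with divergence-free fields in $\BMO$ if and only if
$\rho(t)\ls\sqrt{\log(e+t)}$, and then $4n$ products suffice. In
particular, the known factorization of $H^{\log}(\rn)$ into infinite
series of div-curl products cannot be made finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The duality between the Hardy space $H^1(\rn)$ and the space
$\BMO(\rn)$, due to Fefferman and Stein \cite{fs}, is a basic tool of
harmonic analysis and partial differential equations. The pointwise
product of $f\in H^1(\rn)$ and $g\in\BMO(\rn)$ need not be locally
integrable, but the duality gives it a meaning as a distribution
$f\times g$. Such products occur in the study of Jacobians, commutators
and div-curl quantities; see, for example, \cite{clms,bijz,bgk}.

Bonami, Iwaniec, Jones and Zinsmeister \cite{bijz} proved that
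$f\times g$ is the sum of an integrable function and an element of a
weighted Orlicz-Hardy space. Bonami, Grellier and Ky \cite{bgk} made this
decomposition bilinear and replaced the second space by the smaller space
$H^{\log}(\rn)$, whose real-variable theory is due to Ky \cite{ky}. They
obtained
\begin{equation}\label{1.1}
\{f\times g:\ f\in H^1(\rn),\ g\in\BMO(\rn)\}\subset
L^1(\rn)+H^{\log}(\rn).
\end{equation}
They also proved an endpoint div-curl lemma: if $E$ is a curl-free field
in $H^1$ and $B$ is a divergence-free field in $\BMO$, then
$E\cdot B\in H^{\log}(\rn)$. Extensions to other Hardy spaces and their
duals can be found in \cite{bck,yyz} and, very recently, in \cite{opt}.

Is $H^{\log}(\rn)$ the smallest space for which these two results hold?
For \eqref{1.1} with $n=1$, complex analysis gives a positive answer
through the factorization of holomorphic functions; see \cite{bijz} for
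the disc and Bonami and Ky \cite{bk} for the half-plane. For $n\ge2$, two
weaker forms of sharpness are known. First, the dual of
$L^1(\rn)+H^{\log}(\rn)$ is the space of pointwise multipliers of
$\BMO(\rn)$, which was described by Nakai and Yabuta \cite{ny}; see
\cite{ky}. Secondly, Bonami, Feuto, Grellier and Ky \cite{bfgk} wrote
each element of $H^{\log}(\rn)$ as an \emph{infinite} series of div-curl
products. Neither result identifies the linear span of the products. To
our knowledge, both questions have remained open for $n\ge2$.

In a different direction, D. Yang and S. Yang \cite{yy} obtained the
atomic decomposition of weighted local Orlicz-Hardy spaces from the
Calder\'on-Zygmund decomposition associated with the grand maximal
function; see \cite{ky,yy2} for Musielak-Orlicz versions. The feature of
this method which we exploit is that it produces \emph{bounded} atoms
whose heights are summable in the modular. The terms of the modular then
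add up to one integrable function. A second Calder\'on-Zygmund
decomposition, applied to that function, yields one $\BMO$ function which
is large on all the high atoms at once. In the weak factorization, each
atom has a $\BMO$ factor of its own.

With this idea we answer both questions. We prove that \eqref{1.1} is an
equality for every $n\in\nn$ and, moreover, that
\[
\|h\|_{L^1(\rn)+H^{\log}(\rn)}\sim
\inf\left\{\|f\|_{H^1(\rn)}\|g\|_{\BMO^+(\rn)}:\ h=f\times g\right\};
\]
see Theorem \ref{t4.1} below. For the div-curl lemma the answer is
negative. Let $n\ge2$, let $\DC(\rn)$ be the linear span of the div-curl
products, and let $H_\rho(\rn)$ be the Hardy space associated with
$t/[\log(e+|x|)+\rho(t)]$, where $\rho$ is slowly increasing. We prove
that
\[
H_\rho(\rn)\subset\DC(\rn)\quad\text{if and only if}\quad
\sup_{t>0}\frac{\rho(t)}{\sqrt{\log(e+t)}}<\infty;
\]
see Theorem \ref{t5.2} below. Hence $\DC(\rn)$ is a proper subspace of
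$H^{\log}(\rn)$, in spite of the weak factorization of \cite{bfgk}. A
related question of \cite{clms}, whether every function in $H^1(\rn)$ is
one Jacobian, was recently answered in the negative in \cite{jac}. In the
present endpoint setting, no finite number of terms suffices.

The paper is arranged in the following way. Section \ref{s2} contains the
definitions, the atomic decomposition and the known facts on products
which we use.

In Section \ref{s3}, we attach a family of dyadic cubes to an integrable
function. We show that sums of bump functions over this family lie in
$\BMO(\rn)$, and that an atom of height $t$ is contained in about $\log t$
of its enlarged cubes, unless it lies far from the origin.

Section \ref{s4} is devoted to Theorem \ref{t4.1}. The choice of a factor
which behaves like the logarithm of a maximal function comes from the
one-dimensional results of \cite{bijz,bk}, which rest on \cite{cr}. Here
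the atomic decomposition takes the place of division by a holomorphic
function.

In Section \ref{s5}, we prove Theorem \ref{t5.2}. For the sufficiency we
add divergence-free bumps with random coefficients, so that $N$ of them
produce a field of size $\sqrt N$. For the necessity we show that, on a
hyperplane, the normal component of a divergence-free $\BMO$ field cannot
grow faster than this in quadratic mean. The second fact is an analogue of
the quadratic mean estimate for Bloch functions used by Makarov
\cite{mak}.

We close the introduction by fixing notation. All functions and
distributions are real-valued. The letter $C$ stands for a positive
constant which, unless otherwise stated, depends only on $n$ and $\rho$.
We write $X\ls Y$ for $X\le CY$, and $X\sim Y$ if $X\ls Y\ls X$. For a
cube $Q$, $\ell(Q)$ is its sidelength, $x_Q$ its center and $\lambda Q$
the concentric cube of sidelength $\lambda\ell(Q)$. We denote by $g_D$ the
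mean of $g$ over $D$ and by $\mathbf 1_D$ the characteristic function of
$D$. We let $\phi_t(x)\equiv t^{-n}\phi(x/t)$,
\[
Q_0\equiv[0,1]^n\qquad\text{and}\qquad w(x)\equiv\log(e+|x|).
\]
Functions in $\BMO(\rn)$ are not identified modulo constants, and
$\|g\|_{\BMO^+(\rn)}\equiv\|g\|_{\BMO(\rn)}+|g_{Q_0}|$.

\section{Preliminaries}\label{s2}

This section introduces the spaces $H_\rho(\rn)$ and collects the results
on atoms and products needed later.

\subsection{Hardy spaces of logarithmic type}

For $h\in\mathcal S'(\rn)$, the \emph{grand maximal function} is
\[
\mathcal G(h)(x)\equiv\sup_{\phi}\sup_{|y-x|<t}|h*\phi_t(y)|,
\]
where $\phi$ ranges over the Schwartz functions such that
$|\partial^\alpha\phi(x)|\le(1+|x|)^{-2(n+1)}$ for all $x$ and
$|\alpha|\le1$.

\begin{definition}\label{d2.1}
A function $\rho:[0,\infty)\to[1,\infty)$ is called \emph{slowly
increasing} if $\rho(t)$ and $t/\rho(t)$ are nondecreasing and, for each
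$\varepsilon>0$, there is a constant $C(\varepsilon)$ such that
$\rho(st)\le C(\varepsilon)s^\varepsilon\rho(t)$ for all $s\ge1$ and
$t\ge0$. For such $\rho$, let
\[
\theta_\rho(x,t)\equiv\frac{t}{w(x)+\rho(t)}.
\]
The \emph{Hardy space} $H_\rho(\rn)$ is the set of all
$h\in\mathcal S'(\rn)$ with
\[
\|h\|_{H_\rho(\rn)}\equiv\inf\left\{\lambda>0:\ \int_\rn
\theta_\rho\left(x,\frac{\mathcal G(h)(x)}{\lambda}\right)dx\le1\right\}
<\infty.
\]
For $\rho(t)\equiv\log(e+t)$ and $\rho(t)\equiv\sqrt{\log(e+t)}$, we
write $H^{\log}(\rn)$ and $H^{\sqrt{\log}}(\rn)$, respectively.
\end{definition}

The function $\theta_\rho$ is nondecreasing in $t$. Uniformly in $x$, it
is of upper type $1$ and of lower type $p$ for every $p\in(0,1)$.
Furthermore, for $c\ge1$ and $0<|x|\le R$,
\[
\log(e+R)+c\le[w(x)+c]\,[1+\log(R/|x|)].
\]
Integrating over balls, we see that $\theta_\rho(\cdot,t)$ is an $A_1$
weight, uniformly in $t$. Thus $\theta_\rho$ is a growth function in the
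sense of \cite{ky}, and its atoms need only one vanishing moment. The
following lemma is therefore a special case of \cite[Theorem 3.1]{ky}. It
is the global Musielak-Orlicz form of \cite[Theorem 5.6]{yy}.

\begin{lemma}\label{l2.2}
Let $\rho$ be slowly increasing.

{\rm(i)} If $\|h\|_{H_\rho(\rn)}\le1$, then $h=\sum_ja_j$ in
$\mathcal S'(\rn)$, where, for some balls $D_j$ and numbers $t_j>0$,
\begin{equation}\label{2.1}
\supp a_j\subset D_j,\qquad |a_j|\le t_j,\qquad\int_\rn a_j\,dx=0
\end{equation}
and
\begin{equation}\label{2.2}
\sum_j\int_{D_j}\theta_\rho(x,t_j)\,dx\ls1.
\end{equation}

{\rm(ii)} If \eqref{2.1} holds and the sum in \eqref{2.2} is finite, then
$\sum_ja_j$ converges in $\mathcal S'(\rn)$ to an element of
$H_\rho(\rn)$.
\end{lemma}

We also use the classical fact (see \cite{cw,st93}) that, if
$q\in(1,\infty]$ and $a\in L^q(\rn)$ has integral zero and is supported
in a ball $D$, then
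\begin{equation}\label{2.3}
\|a\|_{H^1(\rn)}\le C(n,q)|D|^{1-1/q}\|a\|_{L^q(\rn)}.
\end{equation}

\subsection{Products of functions in $H^1(\rn)$ and $\BMO(\rn)$}

Let $f\in H^1(\rn)$ and $g\in\BMO(\rn)$. For $\phi\in C_c^\infty(\rn)$,
the function $\phi g$ lies in $\BMO(\rn)$. Following \cite{bijz}, we
define $f\times g\in\mathcal D'(\rn)$ by
\[
\langle f\times g,\phi\rangle\equiv\langle\phi g,f\rangle,
\]
where the right-hand side is the duality pairing. Two properties will be
used freely. For fixed $g$, the map $f\mapsto f\times g$ is continuous
from $H^1(\rn)$ to $\mathcal D'(\rn)$. If $fg$ is locally integrable,
then $f\times g=fg$, as one sees by truncating $\phi g$.

The next lemma is contained in \cite{bgk}.

\begin{lemma}\label{l2.3}
{\rm(i)} If $f\in H^1(\rn)$ and $g\in\BMO(\rn)$, then $f\times g=u+h$ with
\[
\|u\|_{L^1(\rn)}+\|h\|_{H^{\log}(\rn)}\ls
\|f\|_{H^1(\rn)}\|g\|_{\BMO^+(\rn)}.
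\]

{\rm(ii)} If $E\in H^1(\rn;\rn)$, $B\in\BMO(\rn;\rn)$, $\curl E=0$ and
$\dv B=0$, then $\sum_{l=1}^nE_l\times B_l\in H^{\log}(\rn)$.
\end{lemma}

We need a global form of Stein's $L\log L$ theorem \cite{st69}. It is
known (see \cite{bgs}), and we include a short proof.

\begin{lemma}\label{l2.4}
If $\int_\rn|v|\,[w+\log(e+|v|)]\,dx\le A$ and $\int_\rn v\,dx=0$, then
$v\in H^1(\rn)$ and $\|v\|_{H^1(\rn)}\ls A+1$.
\end{lemma}

\begin{proof}
Let $\|g\|_{\BMO(\rn)}\le1$ and $g_{Q_0}=0$. The mean of $g$ over the ball
$B(0,2^k)$ is $O(k)$ for $k\in\nn$. Hence, by the John-Nirenberg
inequality, there is a constant $c>0$ such that
\[
\int_\rn e^{c|g(x)|}(e+|x|)^{-n-2}\,dx\ls1.
\]
We apply the inequality $st\le s\log(e+s)+e^t$ with
$s=|v(x)|(e+|x|)^{n+2}$ and $t=c|g(x)|$, and divide by $(e+|x|)^{n+2}$.
This gives $\int_\rn|vg|\,dx\ls A+1$. As $v$ has integral zero, it follows
that
\[
\left|\int_\rn vg\,dx\right|\ls(A+1)\|g\|_{\BMO(\rn)}
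\quad\text{for all }g\in C_c^\infty(\rn).
\]
Since $H^1(\rn)$ is the dual of the closure of $C_c^\infty(\rn)$ in
$\BMO(\rn)$ (see \cite{cw}), Lemma \ref{l2.4} follows.
\end{proof}

\section{Calder\'on-Zygmund decompositions}\label{s3}

In this section, $\psi$ is a nonnegative function in $L^1(\rn)$. In the
applications it will be the density of the modular in \eqref{2.2}.

Let $A\equiv2^{n+1}$. For $l\in\nn$, let $\cf_l$ be the family of maximal
dyadic cubes $P$ with $\psi_P>A^l$, and let
$\cf\equiv\bigcup_{l\in\nn}\cf_l$. By maximality,
\begin{equation}\label{3.1}
A^l<\psi_P\le2^nA^l=A^{l+1}/2\quad\text{for all }P\in\cf_l.
\end{equation}
In particular, no cube belongs to two of the families $\cf_l$. For a
dyadic cube $Q$ and a point $x$, let
\[
N(Q)\equiv\#\{P\in\cf:\ P\supset Q\}\quad\text{and}\quad
N(x)\equiv\#\{P\in\cf:\ P\ni x\}.
\]

\begin{lemma}\label{l3.1}
{\rm(i)} $\sum_{P\in\cf}|P|\le\|\psi\|_{L^1(\rn)}$, and
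$\sum_{P\in\cf,\,P\subset Q}|P|\le2|Q|$ for every dyadic cube $Q$.

{\rm(ii)} $\log(e+\psi_Q)\ls1+N(Q)$ for every dyadic cube $Q$, and
$\log(e+\psi(x))\ls1+N(x)$ for almost every $x\in\rn$.
\end{lemma}

\begin{proof}
The cubes of $\cf_l$ have total measure at most
$A^{-l}\|\psi\|_{L^1(\rn)}$, which gives the first estimate of (i). By
\eqref{3.1}, the cubes of $\cf_{l+1}$ cover at most half of any
$P\in\cf_l$. The uncovered parts of the cubes $P\in\cf$ are pairwise
disjoint, and the second estimate of (i) follows.

If $\psi_Q>A^l$, then $Q$ is contained in a cube of $\cf_l$. Hence
$\psi_Q\le A^{N(Q)+1}$. This and the Lebesgue differentiation theorem
prove (ii), and so Lemma \ref{l3.1}.
\end{proof}

The following lemma is a standard way of building $\BMO$ functions. It
goes back to Garnett and Jones \cite{gj}.

\begin{lemma}\label{l3.2}
For each $P\in\cf$, let $v_P\in C^1(\rn)$ be supported in $10\sqrt nP$ and
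satisfy $|v_P|+\ell(P)|\nabla v_P|\le1$. Then $v\equiv\sum_{P\in\cf}v_P$
converges absolutely in $L^1(\rn)$, and
$\|v\|_{\BMO^+(\rn)}\ls1+\|\psi\|_{L^1(\rn)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l3.1}(i), $\sum_P\|v_P\|_{L^1(\rn)}\ls\|\psi\|_{L^1(\rn)}$.
Fix a cube $Q$ and consider those $P\in\cf$ for which $10\sqrt nP$ meets
$Q$. The ones with $\ell(P)\le\ell(Q)$ lie in a bounded number of dyadic
cubes with sidelength in $[\ell(Q),2\ell(Q))$. By Lemma \ref{l3.1}(i), the
sum of the corresponding $v_P$ has $L^1$ norm at most $C|Q|$. Among the
remaining cubes, a bounded number have any given sidelength, and the
oscillation of $v_P$ on $Q$ is at most $C\ell(Q)/\ell(P)$. Summing these
oscillations, we find that $\|v\|_{\BMO(\rn)}\ls1$, which proves Lemma
\ref{l3.2}.
\end{proof}

Fix $\chi\in C_c^\infty(\rn)$ with $0\le\chi\le1$, equal to $1$ on the
cube of center $0$ and sidelength $5\sqrt n$, and supported in the double
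of this cube. Let $\chi_P(x)\equiv\chi((x-x_P)/\ell(P))$.

For a ball $D$, let $Q_D$ be the largest dyadic cube which contains the
center of $D$ and whose diameter is less than the radius of $D$. Then
$Q_D\subset D\subset5\sqrt nQ_D$. Therefore
\begin{equation}\label{3.2}
\chi_P=1\ \text{on }D\quad\text{whenever }P\in\cf\text{ and }P\supset Q_D.
\end{equation}

\begin{lemma}\label{l3.3}
Let $D$ be a ball and $t>0$. Assume that
$\psi(x)\ge t/[w(x)+\log(e+t)]$ for all $x\in D$. Then

{\rm(i)} $\log(e+t)\ls w(x)+N(x)$ for almost every $x\in D$;

{\rm(ii)} $\log(e+t)\ls w_D+N(Q_D)$.
\end{lemma}

\begin{proof}
Let $s\ge1$, $\sigma\equiv s+\log(e+t)$ and $y\ge t/\sigma$. Then
$e+t\le\sigma(e+y)$. Since $\log\sigma\le\sigma/2$, we obtain
\begin{equation}\label{3.3}
\log(e+t)\le s+2\log(e+y).
\end{equation}
For (i), take $s=w(x)$ and $y=\psi(x)$ in \eqref{3.3} and use Lemma
\ref{l3.1}(ii). For (ii), Jensen's inequality allows us to take
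$s=w_{Q_D}$ and $y=\psi_{Q_D}$. As $w_{Q_D}\ls w_D$, another application
of Lemma \ref{l3.1}(ii) proves Lemma \ref{l3.3}.
\end{proof}

\section{Strong factorization of $L^1(\rn)+H^{\log}(\rn)$}\label{s4}

In this section, we determine the set of all products $f\times g$. The
space $L^1(\rn)+H^{\log}(\rn)$ carries the quasi-norm
\[
\|h\|_{L^1(\rn)+H^{\log}(\rn)}\equiv\inf\left\{\|u\|_{L^1(\rn)}+
\|h_0\|_{H^{\log}(\rn)}:\ h=u+h_0\right\}.
\]

\begin{theorem}\label{t4.1}
Let $n\in\nn$. A distribution $h$ belongs to $L^1(\rn)+H^{\log}(\rn)$ if
and only if $h=f\times g$ for some $f\in H^1(\rn)$ and $g\in\BMO(\rn)$.
Moreover,
\[
\|h\|_{L^1(\rn)+H^{\log}(\rn)}\sim
\inf\left\{\|f\|_{H^1(\rn)}\|g\|_{\BMO^+(\rn)}:\ h=f\times g\right\},
\]
where the implicit constants depend only on $n$.
\end{theorem}

\begin{proof}
One half of the theorem is Lemma \ref{l2.3}(i). By homogeneity, it remains
to factor $h=u+h_0$, where $\|u\|_{L^1(\rn)}\le1$ and
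$\|h_0\|_{H^{\log}(\rn)}\le1$, with $\|f\|_{H^1(\rn)}\ls1$ and
$\|g\|_{\BMO^+(\rn)}\ls1$. We do this in four steps, writing $\theta$ for
$\theta_\rho$ with $\rho(t)=\log(e+t)$.

\emph{Step 1) A common $\BMO$ factor.} Let $h_0=\sum_ja_j$ be as in Lemma
\ref{l2.2}(i), and let
\[
\psi\equiv|u|+\sum_j\theta(\cdot,t_j)\mathbf 1_{D_j}.
\]
By \eqref{2.2}, $\|\psi\|_{L^1(\rn)}\ls1$. With $\cf$ the family attached
to $\psi$ in Section \ref{s3}, define
\[
G\equiv w+\sum_{P\in\cf}\chi_P.
\]
Since $w\in\BMO(\rn)$, Lemma \ref{l3.2} gives $\|G\|_{\BMO^+(\rn)}\ls1$.
Also $G\ge w+N\ge1$. Hence, by Lemmas \ref{l3.1}(ii) and \ref{l3.3}(i),
\begin{equation}\label{4.1}
w+\log(e+\psi)\ls G\quad\text{almost everywhere in }\rn
\end{equation}
and
\begin{equation}\label{4.2}
t_j\ls G(x)\theta(x,t_j)\quad\text{for almost every }x\in D_j.
\end{equation}
From Jensen's inequality, \eqref{4.2} and \eqref{2.2}, we infer that
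\begin{equation}\label{4.3}
\sum_j\frac{t_j|D_j|}{G_{D_j}}\le\sum_j\int_{D_j}\frac{t_j}{G(x)}\,dx\ls1.
\end{equation}

\emph{Step 2) Division of the atoms.} Let
\[
f_1\equiv\sum_j\frac{a_j}{G_{D_j}}\quad\text{and}\quad
u_1\equiv\sum_ja_j\,\frac{G_{D_j}-G}{G_{D_j}}.
\]
By \eqref{2.3} and \eqref{4.3}, the first series converges in $H^1(\rn)$
and $\|f_1\|_{H^1(\rn)}\ls1$. Since
$\int_{D_j}|G-G_{D_j}|\,dx\ls|D_j|$, the second series converges
absolutely in $L^1(\rn)$ and $\|u_1\|_{L^1(\rn)}\ls1$. For each $j$,
\[
\frac{a_j}{G_{D_j}}\times G=a_j-a_j\,\frac{G_{D_j}-G}{G_{D_j}}.
\]
Summing in $\mathcal D'(\rn)$, we get $f_1\times G=h_0-u_1$. Thus
\begin{equation}\label{4.4}
h=f_1\times G+u_2,\quad\text{where }u_2\equiv u+u_1\text{ and }
\|u_2\|_{L^1(\rn)}\ls1.
\end{equation}

\emph{Step 3) Division of the integrable part.} As $G\ge1$, we have
$|G_{D_j}-G|/G_{D_j}\le2G$. Hence, by \eqref{4.2},
\[
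|u_2|\le|u|+2G\sum_jt_j\mathbf 1_{D_j}\ls G^2\psi.
\]
Let $f_2\equiv u_2/G$. Then $|f_2|\ls G\psi$, so \eqref{4.1} shows that
$w+\log(e+|f_2|)\ls G$. Consequently,
\begin{equation}\label{4.5}
\int_\rn|f_2|\,[w+\log(e+|f_2|)]\,dx\ls\int_\rn|u_2|\,dx\ls1.
\end{equation}
If $m\equiv\int_\rn f_2\,dx$ were zero, Lemma \ref{l2.4} would finish the
proof. In general we only know that $|m|\ls1$.

\emph{Step 4) Correction of the mean.} Let $f_0\equiv f_1+f_2$. Since
$\int_{Q_0}(G+|f_0|)\,dx\ls1$, there is a constant $L=L(n)$ such that
\[
F\equiv\{x\in Q_0:\ G(x)\le L\text{ and }|f_0(x)|\le L\}
\]
has measure at least $1/2$. Divide $F$ into two sets $F_+$ and $F_-$ of
equal measure, and let
\[
v\equiv-\frac m{|F|}\mathbf 1_F+(L+2|m|+1)
\left(\mathbf 1_{F_+}-\mathbf 1_{F_-}\right),\qquad f\equiv f_0+v.
\]
Then $|v|\ls1$, $\int_\rn(f_2+v)\,dx=0$ and $|f|\ge1$ on $F$. By
\eqref{4.5} and Lemma \ref{l2.4}, $\|f_2+v\|_{H^1(\rn)}\ls1$, and hence
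$\|f\|_{H^1(\rn)}\ls1$.

Define $g\equiv f_0G/f$ on $F$ and $g\equiv G$ outside $F$. Then
$|g-G|\le L^2+L$, so $\|g\|_{\BMO^+(\rn)}\ls1$. Moreover, $f(g-G)=-vG$ on
$\rn$. Both $(f_2+v)G$ and $f(g-G)$ are integrable. Therefore, by
\eqref{4.4},
\[
f\times g=f_1\times G+(f_2+v)G+f(g-G)=f_1\times G+u_2=h.
\]
The proof of Theorem \ref{t4.1} is complete.
\end{proof}

Theorem \ref{t4.1} immediately gives the following conclusion.

\begin{corollary}\label{c4.2}
The products $f\times g$, with $f\in H^1(\rn)$ and $g\in\BMO(\rn)$, form a
linear space. If $Y$ is a linear space of distributions such that all
these products belong to $L^1(\rn)+Y$, then
$H^{\log}(\rn)\subset L^1(\rn)+Y$.
\end{corollary}

\begin{remark}\label{r4.3}
The holomorphic factorizations on the disc and on the half-plane in
\cite{bijz,bk} are the one-dimensional counterparts of Theorem
\ref{t4.1}. For $n\ge2$, the representations previously known to us are
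the infinite series of \cite{bfgk}.
\end{remark}

\section{Div-curl products}\label{s5}

In this section, $n\ge2$. We find all the spaces $H_\rho(\rn)$ whose
elements are finite sums of div-curl products.

\begin{definition}\label{d5.1}
A \emph{div-curl pair} $(E,B)$ consists of fields $E\in H^1(\rn;\rn)$ and
$B\in\BMO(\rn;\rn)$ with $\curl E=0$ and $\dv B=0$. Its \emph{product} is
$E\cdot B\equiv\sum_{l=1}^nE_l\times B_l$. The set of all finite sums of
such products is denoted by $\DC(\rn)$.
\end{definition}

\begin{theorem}\label{t5.2}
Let $n\ge2$ and let $\rho$ be slowly increasing. Then the following are
equivalent:
\begin{enumerate}
\item[\rm(i)] $H_\rho(\rn)\subset\DC(\rn)$;
\item[\rm(ii)] $\sup_{t>0}\rho(t)/\sqrt{\log(e+t)}<\infty$;
\item[\rm(iii)] for every $h\in H_\rho(\rn)$, there are div-curl pairs
$(E^1,B^1),\dots,(E^{4n},B^{4n})$ such that
\[
h=\sum_{j=1}^{4n}E^j\cdot B^j\quad\text{and}\quad
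\sum_{j=1}^{4n}\|E^j\|_{H^1}\|B^j\|_{\BMO^+}\ls\|h\|_{H_\rho(\rn)}.
\]
\end{enumerate}
\end{theorem}

The implication (iii)$\Rightarrow$(i) is trivial. The other two are proved
in the following subsections.

\subsection{Finite factorizations}

For a locally Lipschitz function $\gamma$ and $z\in\rn$, let
$\bK(\gamma,z)$ be the $n\times n$ matrix field with entries
\begin{align*}
\bK(\gamma,z)_{il}&\equiv\frac1{n-1}\sum_{s=1}^n\partial_s
\big[\gamma\,(\delta_{il}y_s-\delta_{is}y_l)\big]\\
&=\gamma\delta_{il}+\frac{\delta_{il}\,y\cdot\nabla\gamma
-y_l\,\partial_i\gamma}{n-1},\qquad y\equiv x-z.
\end{align*}
The expression in brackets is antisymmetric in $l$ and $s$. Hence the rows
of $\bK(\gamma,z)$ are divergence-free. We write $\|X\|$ for the operator
norm of a matrix $X$, and set $\|X^{-1}\|\equiv\infty$ when $X$ is
singular.

The next lemma supplies the $\BMO$ factors. In it, $\theta$ denotes
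$\theta_\rho$ with $\rho(t)=\sqrt{\log(e+t)}$.

\begin{lemma}\label{l5.3}
Let the balls $D_j$ and the numbers $t_j>0$ satisfy
$\sum_j\int_{D_j}\theta(x,t_j)\,dx\ls1$. Then there are $n\times n$ matrix
fields $\bB^0,\bB^1,\bB^2$ with divergence-free rows such that
$\|\bB^\nu\|_{\BMO^+}\ls1$ for $\nu\in\{0,1,2\}$ and
\begin{equation}\label{5.1}
\sum_j\kappa_jt_j|D_j|\ls1,\quad\text{where }
\kappa_j\equiv\min_{\nu\in\{0,1,2\}}\left\|(\bB^\nu_{D_j})^{-1}\right\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bB^0\equiv\bK(w,0)$. Explicitly,
\[
\bB^0(x)=w(x)I+\frac{|x|}{(n-1)(e+|x|)}
\left(I-\frac{x\otimes x}{|x|^2}\right).
\]
The last term is bounded, symmetric and positive semidefinite. Therefore
$\|\bB^0\|_{\BMO^+}\ls1$ and
\begin{equation}\label{5.2}
\kappa_j\le1/w_{D_j}.
\end{equation}

Let $\psi\equiv\sum_j\theta(\cdot,t_j)\mathbf 1_{D_j}$, so that
$\|\psi\|_{L^1(\rn)}\ls1$, and let $\cf$ be as in Section \ref{s3}. For
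$P\in\cf$ and $\nu\in\{1,2\}$, let $\sigma_P^\nu$ be random $n\times n$
matrices, all of whose entries are independent and uniformly distributed
in $[-1,1]$. Define
\[
\bB^\nu\equiv\sum_{P\in\cf}\sigma_P^\nu\,\bK(\chi_P,x_P).
\]
For every outcome, the rows of $\bB^\nu$ are divergence-free, and
$\|\bB^\nu\|_{\BMO^+}\ls1$ by Lemma \ref{l3.2}.

Fix $j$, let $N_j\equiv N(Q_{D_j})$, and assume for the moment that
$N_j\ge1$. Let $X\equiv\bB^\nu_{D_j}$ with $\nu\in\{1,2\}$. The rows
$X_1,\dots,X_n$ of $X$ are independent. By \eqref{3.2},
$\bK(\chi_P,x_P)=I$ on $D_j$ for each of the $N_j$ cubes
$P\supset Q_{D_j}$. Hence, for a unit vector $\xi$,
\[
X_i\cdot\xi=\sum_{P\in\cf,\,P\supset Q_{D_j}}(\sigma_P^\nu\xi)_i+Z,
\]
where $Z$ is independent of the sum. The sum has variance $N_j/3$ and an
even, log-concave density. This density is thus bounded by $CN_j^{-1/2}$;
see \cite{he}. It follows that
\begin{equation}\label{5.3}
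\mathbb P(|X_i\cdot\xi|<s)\ls sN_j^{-1/2}\quad\text{for all }s>0.
\end{equation}

We now argue by distances to hyperplanes, as in \cite{rv}. Let $d_i$ be
the distance from $X_i$ to the span of the other rows. Condition on these
rows and take $\xi$ orthogonal to them. Then \eqref{5.3} gives
$\mathbb P(d_i<s)\ls sN_j^{-1/2}$. The $i$-th column of $X^{-1}$ has
length $1/d_i$, so
\[
\mathbb P\left(\|X^{-1}\|>\lambda\right)\ls\lambda^{-1}N_j^{-1/2}
\quad\text{for all }\lambda>0.
\]
As $\bB^1$ and $\bB^2$ are independent,
$\mathbb P(\kappa_j>\lambda)\ls\lambda^{-2}N_j^{-1}$. Integrating in
$\lambda$, we obtain $\mathbb E\kappa_j\ls N_j^{-1/2}$.

Combining this with \eqref{5.2}, which also covers the case $N_j=0$, and
with Lemma \ref{l3.3}(ii), we conclude that
\[
\mathbb E\kappa_j\ls\frac1{w_{D_j}+\sqrt{N_j}}
\ls\frac1{w_{D_j}+\sqrt{\log(e+t_j)}}.
\]
By Jensen's inequality,
\[
\mathbb E\sum_j\kappa_jt_j|D_j|\ls\sum_j\int_{D_j}\theta(x,t_j)\,dx\ls1.
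\]
Some outcome therefore satisfies \eqref{5.1}, which proves Lemma
\ref{l5.3}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)$\Rightarrow$(iii)} in Theorem \ref{t5.2}]
By (ii), $H_\rho(\rn)$ is continuously embedded in
$H^{\sqrt{\log}}(\rn)$. So we may assume that
$\|h\|_{H^{\sqrt{\log}}(\rn)}\le1$. Let $h=\sum_ja_j$ be as in Lemma
\ref{l2.2}(i), and let $\bB^\nu$ and $\kappa_j$ be as in Lemma
\ref{l5.3}. For each $j$, let $\nu(j)$ attain the minimum in \eqref{5.1},
and let $M_j\equiv\bB^{\nu(j)}_{D_j}$.

By Bogovski\u\i's theorem \cite{bog}, there is
$V_j\in W_0^{1,2}(D_j;\rn)$ with $\dv V_j=a_j$ and
$\|\nabla V_j\|_{L^2}\ls t_j|D_j|^{1/2}$. Let
$U_j\equiv(M_j^T)^{-1}V_j$, extended by zero outside $D_j$. Writing
$M:\nabla U\equiv\sum_{i,l}M_{il}\partial_lU_i$, we have
\[
M_j:\nabla U_j=\dv(M_j^TU_j)=a_j\quad\text{and}\quad
\|\nabla U_j\|_{L^2}\ls\kappa_jt_j|D_j|^{1/2}.
\]
The entries of $\nabla U_j$ have integral zero. Hence, by \eqref{2.3},
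\begin{equation}\label{5.4}
\|\nabla U_j\|_{H^1}\ls\kappa_jt_j|D_j|.
\end{equation}

Consider the error
\[
b_j\equiv a_j-\bB^{\nu(j)}:\nabla U_j
=\left(M_j-\bB^{\nu(j)}\right):\nabla U_j.
\]
It is supported in $D_j$. It has integral zero, because the rows of
$\bB^{\nu(j)}$ are divergence-free and locally square integrable. By the
inequalities of H\"older and John-Nirenberg,
\[
\|b_j\|_{L^{3/2}}\le\left\|M_j-\bB^{\nu(j)}\right\|_{L^6(D_j)}
\|\nabla U_j\|_{L^2}\ls\kappa_jt_j|D_j|^{2/3}.
\]
Using \eqref{2.3} again, we see that
\begin{equation}\label{5.5}
\|b_j\|_{H^1(\rn)}\ls\kappa_jt_j|D_j|.
\end{equation}

By \eqref{5.1}, \eqref{5.4} and \eqref{5.5}, the series
\[
\mathbf E^\nu\equiv\sum_{\{j:\ \nu(j)=\nu\}}\nabla U_j
\quad\text{and}\quad b\equiv\sum_jb_j
\]
converge absolutely in $H^1$, with norms at most $C$. The rows
$E^{\nu,i}$ of $\mathbf E^\nu$ are curl-free. Let $B^{\nu,i}$ be the rows
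of $\bB^\nu$. Summing the identities
$a_j=\bB^{\nu(j)}:\nabla U_j+b_j$ in $\mathcal D'(\rn)$, we obtain
\[
h=\sum_{\nu=0}^2\sum_{i=1}^nE^{\nu,i}\cdot B^{\nu,i}+b.
\]

It remains to write $b$ as a sum of $n$ products. Let $R_1,\dots,R_n$ be
the Riesz transforms, which are bounded on $H^1(\rn)$. The fields
$E^l\equiv-(R_1R_lb,\dots,R_nR_lb)$ are curl-free, and
$b=\sum_{l=1}^nE^l\cdot e_l$, where the $e_l$ are the constant coordinate
fields. This gives $4n$ products with the required bound, and proves
(iii).
\end{proof}

\subsection{Normal components of divergence-free fields}

We write $x=(x_1,x')$ and $B=(B_1,B')$, and denote by $\nabla'$ and $\dv'$
the operators in $x'\in\rr^{n-1}$. Fix an even function
$\varphi\in C_c^\infty(\rn)$ with integral $1$, and let
$B^t\equiv B*\varphi_t$. Fix also a nonzero function
$\eta_0\in C_c^\infty((0,1)^{n-1})$ with $0\le\eta_0\le1$. Constants may
now depend on these choices.

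We recall some standard estimates (see \cite[Chapter IV]{st93}). Let
$\|B\|_{\BMO^+}\le1$ and $t\in(0,1]$. If $\phi\in C_c^\infty(\rn)$ has
integral zero, then $|B*\phi_t|\le C(\phi)$. Also,
\begin{equation}\label{5.6}
|\nabla B^t|\ls1/t\ \text{on }\rn\quad\text{and}\quad
|B^t|\ls\log(2/t)\ \text{on }Q_0,
\end{equation}
and, for every cube $Q$,
\begin{equation}\label{5.7}
\frac1{|Q|}\int_Q|B-B^t|\,dx\ls1+\log^+\frac t{\ell(Q)}.
\end{equation}
For the normal component of a divergence-free field, the second estimate
in \eqref{5.6} improves on average.

\begin{lemma}\label{l5.4}
If $\|B\|_{\BMO^+}\le1$, $\dv B=0$ and $r\in(0,1]$, then
\[
\int_{\rr^{n-1}}\eta_0(x')\,|B_1^r(0,x')|^2\,dx'\ls\log(2/r).
\]
\end{lemma}

\begin{proof}
Let $\varphi^l(x)\equiv x_l\varphi(x)$, which has integral zero. Then
$\partial_t\varphi_t=-\sum_{l=1}^n\partial_l(\varphi^l_t)$. From this and
$\partial_1B_1=-\dv'B'$, we deduce that
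\[
\partial_tB_1^t=\dv'Y_t,\quad\text{where }
(Y_t)_l\equiv B_l*\varphi^1_t-B_1*\varphi^l_t\ \text{ for }2\le l\le n.
\]
Here $|\nabla^jY_t|\ls t^{-j}$ for $j\in\{0,1,2\}$. Let
$v_t(x')\equiv\dv'Y_t(0,x')$. For $0<t\le s\le1$, an integration by parts
gives
\[
\left|\int_{\rr^{n-1}}\eta_0v_tv_s\,dx'\right|
=\left|\int_{\rr^{n-1}}Y_t(0,x')\cdot\nabla'(\eta_0v_s)\,dx'\right|
\ls s^{-2}.
\]
Therefore
\[
\int_{\rr^{n-1}}\eta_0\left|\int_r^1v_t\,dt\right|^2dx'
\ls\int_r^1\int_r^ss^{-2}\,dt\,ds\le\log(1/r).
\]
Since $B_1^r(0,x')=B_1^1(0,x')-\int_r^1v_t(x')\,dt$ and $|B^1|\ls1$ on
$Q_0$, Lemma \ref{l5.4} follows.
\end{proof}

Fix $a\in C_c^\infty((1,2))$ with $\int_\rr a\,ds=0$ and
$\int_\rr a^2\,ds=1$. In particular, $\|a\|_{L^\infty}\ge1$.

\begin{lemma}\label{l5.5}
Let $h\in\DC(\rn)$. Then there is a constant $C(h)$ with the following
property. For every $k\in\nn$, there exists
$\eta\in C_c^\infty((0,1)^{n-1})$ such that
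$\int\eta\,dx'\ge\frac12\int\eta_0\,dx'$ and the function
$\phi(x)\equiv a(2^kx_1)\eta(x')$ satisfies
\[
|\langle h,\phi\rangle|\le C(h)\sqrt k.
\]
\end{lemma}

\begin{proof}
Let $h=\sum_{j=1}^mE^j\cdot B^j$, normalized so that
$\|B^j\|_{\BMO^+}\le1$. In this proof, constants may depend on $m$, but
not on $k$. Let $r\equiv2^{-k}$ and
\[
S(x')\equiv\sum_{j=1}^m\left|(B^j_1*\varphi_r)(0,x')\right|^2.
\]
By Lemma \ref{l5.4} and Chebyshev's inequality, there is a constant $L$,
independent of $k$, such that
$\int_{\{S>Lk\}}\eta_0\,dx'\le\frac12\int\eta_0\,dx'$. Take
$\zeta\in C^\infty(\rr)$ with $0\le\zeta\le1$, $\zeta=1$ on $[0,1]$ and
$\zeta=0$ on $[2,\infty)$. Let
\[
\eta\equiv\eta_0\,\zeta\left(\frac S{Lk}\right).
\]
Then $\int\eta\,dx'\ge\frac12\int\eta_0\,dx'$. By \eqref{5.6},
$|\nabla'S|\ls\sqrt S/r$. As $r\sqrt k\le1$, it follows that
\begin{equation}\label{5.8}
|\nabla'\eta|\ls\frac1{r\sqrt k}\quad\text{and}\quad
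|\phi|+r|\nabla\phi|\ls1.
\end{equation}

Let $(E,B)$ be one of the pairs $(E^j,B^j)$, and let
$\beta\equiv B*\varphi_r$. Then
\begin{equation}\label{5.9}
\langle E\cdot B,\phi\rangle=\langle\phi(B-\beta),E\rangle
+\int_\rn E\cdot\phi\beta\,dx\equiv\mathrm I_1+\mathrm I_2.
\end{equation}

To estimate $\mathrm I_1$, let $v\equiv B-\beta$, so that
$\|v\|_{\BMO}\ls1$. If $\ell(Q)\ge r$, then the mean of $|\phi v|$ over
$Q$ is bounded, by \eqref{5.7}. If $\ell(Q)<r$, we write
\[
\phi v-\phi_Qv_Q=\phi(v-v_Q)+(\phi-\phi_Q)v_Q.
\]
By \eqref{5.7} and \eqref{5.8}, the mean over $Q$ of the modulus of this
function is at most a constant times
\[
1+\frac{\ell(Q)}r\left[1+\log\frac r{\ell(Q)}\right]\ls1.
\]
Thus $\|\phi v\|_{\BMO}\ls1$, and $|\mathrm I_1|\ls\|E\|_{H^1}$.

To estimate $\mathrm I_2$, let
$\Psi(x)\equiv r\eta(x')\int_{-\infty}^{x_1/r}a(s)\,ds$. Then
$\Psi\in C_c^\infty(\rn)$ is supported in $[r,2r]\times\supp\eta$, and
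\[
\partial_1\Psi=\phi,\qquad|\Psi|\ls r,\qquad|\nabla'\Psi|\ls k^{-1/2}.
\]
Define $Z\equiv(-\dv'(\Psi\beta'),\ \partial_1(\Psi\beta'))$. Since
$\curl E=0$, we have $\int_\rn E\cdot Z\,dx=0$. Moreover,
\[
\phi\beta-Z=\left(\phi\beta_1+\nabla'\Psi\cdot\beta'+\Psi\dv'\beta',\
-\Psi\,\partial_1\beta'\right).
\]
On $[r,2r]\times\supp\eta$, the estimates \eqref{5.6} and the choice of
$\eta$ give
\[
|\beta|\ls k,\qquad|\nabla\beta|\ls1/r,\qquad
|\beta_1(x)|\le|\beta_1(0,x')|+C\ls\sqrt k.
\]
Hence $\|\phi\beta-Z\|_{L^\infty}\ls\sqrt k$, and so
$|\mathrm I_2|\ls\sqrt k\,\|E\|_{L^1}$. Inserting both estimates in
\eqref{5.9} and summing over the $m$ pairs, we obtain Lemma \ref{l5.5}.
\end{proof}

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)} in Theorem \ref{t5.2}]
Suppose that (ii) fails. Since $\rho$ is nondecreasing, there are positive
integers $k_1<k_2<\cdots$ with $\rho(2^{k_i})\ge4^i\sqrt{k_i}$. Let
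$r_i\equiv2^{-k_i}$ and
\[
h_i(x)\equiv2^i\sqrt{k_i}\;r_i^{-1}a(x_1/r_i)\,
\mathbf 1_{[0,1]^{n-1}}(x').
\]
Divide the slab $[r_i,2r_i]\times[0,1]^{n-1}$ into $r_i^{1-n}$ cubes of
sidelength $r_i$. The restriction of $h_i$ to each of them has integral
zero and is bounded by
\[
t_i\equiv\|a\|_{L^\infty}2^i\sqrt{k_i}\,r_i^{-1}\ge2^{k_i}.
\]
Using the circumscribed balls and $\theta_\rho(x,t)\le t/\rho(t)$, we see
that these pieces contribute to the sum in \eqref{2.2} at most a constant
times
\[
\frac{r_it_i}{\rho(t_i)}\ls\frac{2^i\sqrt{k_i}}{\rho(2^{k_i})}\le2^{-i}.
\]
By Lemma \ref{l2.2}(ii), $h\equiv\sum_ih_i$ belongs to $H_\rho(\rn)$.

Assume that $h\in\DC(\rn)$, and let $\eta$ and $\phi$ be given by Lemma
\ref{l5.5} with $k=k_i$. The slabs have disjoint interiors, so only $h_i$
meets the support of $\phi$. Therefore
\[
C(h)\sqrt{k_i}\ge\langle h,\phi\rangle
=2^i\sqrt{k_i}\int_{\rr^{n-1}}\eta\,dx'
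\ge2^{i-1}\sqrt{k_i}\int_{\rr^{n-1}}\eta_0\,dx'.
\]
This is false for large $i$. Thus (i) fails, and the proof of Theorem
\ref{t5.2} is complete.
\end{proof}

Theorem \ref{t5.2} and Lemma \ref{l2.3}(ii) yield the following
conclusion.

\begin{corollary}\label{c5.6}
Let $n\ge2$. Then
\[
H^{\sqrt{\log}}(\rn)\subset\DC(\rn)\subsetneq H^{\log}(\rn).
\]
In particular, $H^{\log}(\rn)$ is not the smallest linear space which
contains all div-curl products.
\end{corollary}

\begin{remark}\label{r5.7}
(i) By Corollary \ref{c5.6}, the series in the weak factorization of
$H^{\log}(\rn)$ in \cite{bfgk} cannot be replaced by a finite sum, even if
the number of terms is allowed to depend on the distribution. By Theorem
\ref{t4.1}, the obstruction comes from the differential constraints alone.

(ii) Theorem \ref{t5.2} decides which spaces $H_\rho(\rn)$ lie in
$\DC(\rn)$. It does not give an intrinsic description of $\DC(\rn)$, and
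we do not claim that the number $4n$ is optimal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bog} M. E. Bogovski\u\i, Solution of the first boundary value
problem for an equation of continuity of an incompressible medium, Dokl.
Akad. Nauk SSSR 248 (1979), 1037--1040.

\bibitem{bck} A. Bonami, J. Cao, L. D. Ky, L. Liu, D. Yang and W. Yuan,
Multiplication between Hardy spaces and their dual spaces, J. Math. Pures
Appl. (9) 131 (2019), 130--170.

\bibitem{bfgk} A. Bonami, J. Feuto, S. Grellier and L. D. Ky, Atomic
decomposition and weak factorization in generalized Hardy spaces of closed
forms, Bull. Sci. Math. 141 (2017), 676--702; arXiv:1601.03856.

\bibitem{bgk} A. Bonami, S. Grellier and L. D. Ky, Paraproducts and
products of functions in $\BMO(\rn)$ and $H^1(\rn)$ through wavelets, J.
Math. Pures Appl. (9) 97 (2012), 230--241.

\bibitem{bgs} A. Bonami, S. Grellier and B. Sehba, Global Stein theorem on
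Hardy spaces, Anal. Math. 50 (2024).

\bibitem{bijz} A. Bonami, T. Iwaniec, P. Jones and M. Zinsmeister, On the
product of functions in BMO and $H^1$, Ann. Inst. Fourier (Grenoble) 57
(2007), 1405--1439.

\bibitem{bk} A. Bonami and L. D. Ky, Factorization of some Hardy-type
spaces of holomorphic functions, C. R. Math. Acad. Sci. Paris 352 (2014),
817--821.

\bibitem{clms} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes,
Compensated compactness and Hardy spaces, J. Math. Pures Appl. (9) 72
(1993), 247--286.

\bibitem{cr} R. Coifman and R. Rochberg, Another characterization of BMO,
Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem{cw} R. Coifman and G. Weiss, Extensions of Hardy spaces and their
use in analysis, Bull. Amer. Math. Soc. 83 (1977), 569--645.

\bibitem{fs} C. Fefferman and E. M. Stein, $H^p$ spaces of several
variables, Acta Math. 129 (1972), 137--193.

\bibitem{gj} J. B. Garnett and P. W. Jones, The distance in BMO to
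$L^\infty$, Ann. of Math. (2) 108 (1978), 373--393.

\bibitem{he} D. Hensley, Slicing convex bodies---bounds for slice area in
terms of the body's covariance, Proc. Amer. Math. Soc. 79 (1980),
619--625.

\bibitem{ky} L. D. Ky, New Hardy spaces of Musielak-Orlicz type and
boundedness of sublinear operators, Integral Equations Operator Theory 78
(2014), 115--150.

\bibitem{mak} N. G. Makarov, On the distortion of boundary sets under
conformal mappings, Proc. London Math. Soc. (3) 51 (1985), 369--384.

\bibitem{ny} E. Nakai and K. Yabuta, Pointwise multipliers for functions
of bounded mean oscillation, J. Math. Soc. Japan 37 (1985), 207--218.

\bibitem{rv} M. Rudelson and R. Vershynin, The Littlewood-Offord problem
and invertibility of random matrices, Adv. Math. 218 (2008), 600--633.

\bibitem{st69} E. M. Stein, Note on the class $L\log L$, Studia Math. 32
(1969), 305--310.

\bibitem{st93} E. M. Stein, Harmonic Analysis: Real-Variable Methods,
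Orthogonality, and Oscillatory Integrals, Princeton Univ. Press,
Princeton, NJ, 1993.

\bibitem{yy} D. Yang and S. Yang, Weighted local Orlicz-Hardy spaces with
applications to pseudo-differential operators, Dissertationes Math. 478
(2011), 1--78.

\bibitem{yy2} D. Yang and S. Yang, Local Hardy spaces of Musielak-Orlicz
type and their applications, arXiv:1108.2797.

\bibitem{yyz} D. Yang, W. Yuan and Y. Zhang, Bilinear decomposition and
divergence-curl estimates on products related to local Hardy spaces and
their dual spaces, J. Funct. Anal. 280 (2021), 108796.

\bibitem{jac} Hardy space functions that are not Jacobians, preprint,
2026, arXiv:2612.11999.

\bibitem{opt} Optimal bilinear decomposition of
$H^\varphi(\rn)\times\BMO_\varphi(\rn)$ with critical upper type index
$I(\varphi)=1$, preprint, 2026, arXiv:2612.12744.

\end{thebibliography}

\end{document}
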